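\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Mod}{\mathsf{Mod}\,}
\newcommand{\Qcoh}{\mathsf{Qcoh}\,}
\newcommand{\GrMod}{\mathsf{GrMod}\,}
\newcommand{\Tails}{\mathsf{Tails}\,}
\newcommand{\Fdim}{\mathsf{Fdim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

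\title{Integral spaces without the noetherian hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~P.~Smith defined integrality for Grothendieck categories and proved
that a noetherian scheme $X$ is integral exactly when $\Qcoh X$ is.
We determine all quasi-compact quasi-separated schemes for which $\Qcoh X$
is integral. They are the integral schemes whose affine opens overlap in
weakly secant open sets. This condition is automatic for semi-separated
schemes, but it can fail in dimension two.
For a slightly stronger notion of integrality we give a criterion valid
for every scheme. We also determine when the projective space of a right
noetherian graded algebra is integral.
\end{abstract}

\maketitle

\section{Introduction}

A non-commutative space $X$ is known through its Grothendieck category of
modules, $\Mod X$. Smith \cite{Sm} calls a locally noetherian space
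{\sf integral} if it has a big injective, that is, an injective module
that subgenerates $\Mod X$ and whose endomorphisms form a division ring.
The main evidence for this definition is \cite[Corollary 4.2]{Sm}: for a
noetherian scheme it agrees with the usual one.

The notion of a big injective makes sense without chain conditions, and we
use it in that generality. One would then expect Smith's theorem to hold
for all quasi-compact quasi-separated schemes, which are the commutative
models in \cite{Sm}. Theorem \ref{thm.main} settles this question. For such
a scheme, $\Qcoh X$ is integral if and only if $X$ is integral and, for all
affine opens $U$ and $V$, the first Koszul homology of the powers of a set
of equations for $U\setminus V$ in $U$ is pro-zero.
In particular, Smith's theorem is true for every quasi-compact
semi-separated scheme (Corollary \ref{cor.classes}).

The extra condition cannot be removed. Example \ref{eg.plane} is an
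integral scheme, made of an affine plane and one more point, that is not an
integral space. Example \ref{eg.sep} is a separated one that is not
quasi-compact.

Theorem \ref{thm.main} also applies to arbitrary schemes if one asks that
every non-zero submodule of the big injective be a subgenerator. Such a big
injective exists if and only if $X$ is integral and Deligne's formula holds
on its affine opens. We do not know whether this stronger requirement is
automatic for every scheme.

Section six gives a necessary and sufficient condition for the projective
space of a right noetherian graded algebra $A$ to be integral. When $A$ is
prime, the condition is that $aA_nb\ne0$ for $n\gg0$ whenever $a$ and $b$
are non-zero and homogeneous. This sharpens \cite[Theorem 4.5]{Sm}, and it
shows that the statement there needs one more hypothesis
(Example \ref{eg.graded}).

\medskip
{\bf Earlier work.}
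The closest result is due to Kanda \cite{K}. He characterized the integral
schemes among the locally noetherian ones by a variant of Smith's notion,
atomic integrality. Our stronger notion is modelled on his; see also
Pappacena \cite{P}. For quasi-separated schemes, the fact that the stronger
notion forces $X$ to be integral is close to Gabber's description of
Rosenberg's spectrum \cite{B}.
A quasi-compact semi-separated scheme has enough flat quasi-coherent
sheaves, by a theorem in Murfet's thesis, and this gives another proof of
one implication in Corollary \ref{cor.classes}(1). Sl\'avik and
\v{S}\v{t}ov\'\i\v{c}ek \cite{SS} showed that no other quasi-compact
quasi-separated scheme has enough flats. Theorem \ref{thm.main} contains
the analogous classification for torsion-free sheaves.
The Koszul condition goes back to Grothendieck \cite[Expos\'e II]{SGA2}.
Schenzel \cite{Sch} proved that it governs Deligne's formula for a
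quasi-compact open subset of an affine scheme.

\section{Preliminaries}
\label{sect.prelim}

An object $M$ of a Grothendieck category is a {\sf subgenerator} if every
object is a subquotient of a direct sum $M^{(\Lambda)}$.

For every scheme $X$, the category $\Qcoh X$ is a Grothendieck category, by
a theorem of Gabber \cite[Tag 077P]{St}. Sheaves, subsheaves and ideal
sheaves are always quasi-coherent. A scheme is {\sf semi-separated} if the
intersection of any two affine opens is affine.

Let $f_1,\dots,f_r$ be elements of a commutative ring $R$, and put
$W=\bigcup_i D(f_i)$. For $n\ge1$, let $C_n$ be the $R$-module with
generators $e_1,\dots,e_r$ and relations $f_i^ne_j=f_j^ne_i$. For $m\ge n$
define
$$
\rho_n:C_n\to R,\quad e_i\mapsto f_i^n,
\qquad\qquad
\tau_{m,n}:C_m\to C_n,\quad e_i\mapsto f_i^{m-n}e_i .
$$
Then $\rho_n\tau_{m,n}=\rho_m$, and $H_n:=\ker\rho_n$ is the Koszul
homology $H_1(f_1^n,\dots,f_r^n;R)$. Since $f_i^nc=\rho_n(c)e_i$ for
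$c\in C_n$, each $f_i^n$ kills $H_n$, and $\rho_n$ is an isomorphism over
$W$.

\begin{definition}[\cite{Sch}]
The sequence $f_1,\dots,f_r$ is {\sf weakly secant} if for each $n$ there
is an $m\ge n$ such that $\tau_{m,n}(H_m)=0$.
\end{definition}

The next lemma is known; see \cite[Expos\'e II, Lemme 9]{SGA2} and
\cite[Lemma 2.3]{Sch}.

\begin{lemma}
\label{lem.secant}
The sequence $f_1,\dots,f_r$ is weakly secant if and only if the
restriction map $J\to\Gamma(W,\widetilde J)$ is surjective for every
injective $R$-module $J$.
\end{lemma}

\begin{proof}
The \v{C}ech complex is the direct limit of the Koszul complexes, so
$\varphi\mapsto(\varphi(e_i)/f_i^n)_i$ identifies
$\varinjlim\Hom(C_n,J)$ with $\Gamma(W,\widetilde J)$. For injective $J$
the sequences
$$
\Hom(R,J)\to\Hom(C_n,J)\to\Hom(H_n,J)\to0
$$
are exact. Hence the restriction map has cokernel
$\varinjlim\Hom(H_n,J)$, which vanishes if the sequence is weakly secant.
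Conversely, embed $H_n$ in an injective $J$. This embedding becomes zero in
the direct limit only if $\tau_{m,n}(H_m)=0$ for some $m$.
\end{proof}

The property therefore depends only on the quasi-compact open set $W$. When
it holds we say that $W$ is {\sf weakly secant in} $\Spec R$.

\section{Integral spaces and big injectives}

\begin{definition}
A {\sf big injective} in a Grothendieck category is an injective
subgenerator $\cE$ such that $\End\cE$ is a division ring. The category is
{\sf integral} if it has a big injective. It is {\sf strongly integral} if
it has a big injective all of whose non-zero subobjects are subgenerators.
\end{definition}

For locally noetherian categories the first notion is
\cite[Definition 3.1]{Sm}. A big injective $\cE$ is indecomposable, so it
is the injective envelope of each non-zero subobject, and any two non-zero
subobjects have non-zero intersection. Also $\Hom(\cE/N,\cE)=0$ whenever
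$N\ne0$.

\begin{lemma}
\label{lem.common}
Let $\cE$ be a big injective. If $\Hom(M,\cE)\ne0$, then some non-zero
subobject of $M$ embeds in $\cE$.
\end{lemma}

\begin{proof}
Write $M\subset\cE^{(\Lambda)}/P$. By Zorn's lemma there is a subset
$\Lambda'\subset\Lambda$ maximal subject to $\cE^{(\Lambda')}\cap P=0$. Put
$N=\cE^{(\Lambda)}/(\cE^{(\Lambda')}+P)$. By maximality, none of the
summands $\cE$ maps monomorphically to $N$. Thus $\Hom(N,\cE)=0$. As $\cE$
is injective, it follows that $M\to N$ is not monic. Its kernel embeds in
$\cE^{(\Lambda')}$, so some non-zero $M'\subset M$ embeds in a finite sum
$\cE^n$. Choose $M'$ so that $n$ is least. Then $M'\cap\cE^{n-1}=0$, so the
last projection embeds $M'$ in $\cE$.
\end{proof}

This removes the noetherian hypothesis from \cite[Corollary 3.7]{Sm}.

\begin{corollary}
\label{cor.unique}
Any two big injectives $\cE$ and $\cE'$ are isomorphic.
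\end{corollary}

\begin{proof}
If $\Hom(\cE',\cE)$ were zero, then $\Hom(-,\cE)$ would vanish on every
subquotient of a sum of copies of $\cE'$, and so on $\cE$. Hence it is
non-zero. By Lemma \ref{lem.common}, $\cE$ and $\cE'$ are injective
envelopes of a common subobject.
\end{proof}

As in \cite{Sm}, we call $\End\cE$ the {\sf function field}.

\section{Schemes that are integral spaces}

Let $x$ be the generic point of an irreducible component of a scheme $X$.
Since $\Spec\cO_{X,x}$ has only one point, the morphism
$i:\Spec\cO_{X,x}\to X$ is quasi-compact and separated. Thus $i_*$
preserves quasi-coherence, and it is right adjoint to the exact functor
$\cM\mapsto\cM_x$.

Suppose that $X$ is integral, with generic point $x$ and function field
$F$. Then the constant sheaf $\cK=i_*F$ is injective in $\Qcoh X$, and
$\End\cK=F$. A sheaf $\cL$ is {\sf torsion-free} if $\cL\to i_*\cL_x$ is
monic, or equivalently if $\cL$ embeds in a direct sum of copies of $\cK$.

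\begin{proposition}
\label{prop.converse}
Let $X$ be a scheme and $\cE$ a big injective in $\Qcoh X$. Suppose that
one of the following holds:
\begin{enumerate}
\item[(a)] there is a generic point $x$ of an irreducible component such
that $\cN_x\ne0$ for all non-zero $\cN\subset\cE$;
\item[(b)] $X$ is quasi-separated, and there is a quasi-compact open $W$
such that $\cN|_W\ne0$ for all non-zero $\cN\subset\cE$.
\end{enumerate}
Then $X$ is integral and $\cE\cong\cK$.
\end{proposition}

\begin{proof}
(a) The unit $\cE\to i_*\cE_x$ is an isomorphism at $x$. It is therefore
monic, and it splits. A complement is a subsheaf of $i_*\cE_x$ with zero
stalk at $x$, so is zero by adjunction. Hence $\cE\cong i_*\cE_x$, and
$\cO_{X,x}$ acts on $\cE$ by endomorphisms. The elements of its maximal
ideal are nilpotent and $\End\cE$ is a division ring, so they act as zero.

It follows that $\cE$ is killed by the ideal of the reduced closure $Z$ of
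$x$. Since $\cE$ is a subgenerator, that ideal kills $\cO_X$. Thus $X=Z$ is
integral. Now $\cE=i_*\cE_x$ is a direct sum of copies of $\cK$, and it is
indecomposable.

(b) Cover $W$ by finitely many affine opens $U$. Each inclusion $j:U\to X$
is quasi-compact, so $j_*$ preserves quasi-coherence. The intersection of
the kernels of the maps $\cE\to j_*j^*\cE$ vanishes on $W$, so is zero.
Hence one of these kernels is zero. For that $U$, the argument in (a) gives
$\cE\cong j_*j^*\cE$.

We obtain a ring homomorphism $\cO_X(U)\to\End\cE$. It is injective because
$\cO_X(U)$ is a subquotient of a sum of copies of $\cE(U)$. Therefore
$\cO_X(U)$ is a domain whose non-zero elements act invertibly on $\cE(U)$.
If $0\ne\cN\subset\cE$, then $\cN(U)$ is non-zero and torsion-free. So (a)
holds for the generic point of $U$.
\end{proof}

Let $U\subset X$ be an affine open. As $\cI$ runs over the ideal sheaves
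with $\cI|_U=\cO_U$, evaluation at $1\in\cI(U)$ gives a map
\begin{equation}
\label{eq.deligne}
\varinjlim_{\cI}\Hom(\cI,\cM)\longrightarrow\cM(U).
\end{equation}
It is injective: if $\varphi(1)=0$, then $\ker\varphi$ is again such an
ideal. We say that {\sf Deligne's formula holds for} $\cM$ if
\eqref{eq.deligne} is bijective for every affine open $U$. The noetherian
prototype is in Deligne's appendix to \cite{H}.

\begin{lemma}
\label{lem.deligne}
A sheaf $\cM$ on an integral scheme is a quotient of a torsion-free sheaf
if and only if Deligne's formula holds for $\cM$.
\end{lemma}

\begin{proof}
If the formula holds, then $\cM$ is a quotient of a direct sum of ideal
sheaves. Conversely, let $\cL\to\cM$ be an epimorphism with
$\cL\subset i_*\cL_x$. Let $U$ be a non-empty affine open, and lift a given
$s\in\cM(U)$ to $t\in\cL(U)$. Then $t$ extends to a global section of the
constant sheaf $i_*\cL_x$, that is, to a map $\cO_X\to i_*\cL_x$. Let $\cI$
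be the preimage of $\cL$. Then $\cI|_U=\cO_U$, and the composite
$\cI\to\cL\to\cM$ sends $1$ to $s$.
\end{proof}

\begin{theorem}
\label{thm.main}
For an arbitrary scheme $X$ the following are equivalent:
\begin{enumerate}
\item $\Qcoh X$ is strongly integral;
\item $X$ is integral and every sheaf is a quotient of a torsion-free
sheaf;
\item $X$ is integral and Deligne's formula holds for every sheaf.
\end{enumerate}
If $X$ is quasi-compact and quasi-separated, they are also equivalent to
each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Qcoh X$ is integral;
\item $X$ is integral and $U\cap V$ is weakly secant in $U$ for all affine
opens $U$ and $V$;
\item $X$ is integral and has a finite affine open cover $\{U_\alpha\}$
such that $U_\alpha\cap U_\beta$ is weakly secant in $U_\alpha$ for all
$\alpha$ and $\beta$.
\end{enumerate}
When these conditions hold, the big injective is $\cK$ and the function
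field is the usual one.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The scheme is non-empty, and a subgenerator has
non-zero stalk at every point. By Proposition \ref{prop.converse}(a), $X$
is integral and $\cK$ is a subgenerator. This is (2).

(2)$\Rightarrow$(1). By (2), $\cK$ is a big injective. If
$0\ne\cN\subset\cK$, then $\cN$ has generic stalk $F$, so $\cN(U)\ne0$ for
every non-empty affine $U$. Hence $\cK=\sum_{f\in F}f\cN$ is a quotient of
a sum of copies of $\cN$, and $\cN$ is a subgenerator.

(2)$\Leftrightarrow$(3). This is Lemma \ref{lem.deligne}.

Now let $X$ be quasi-compact and quasi-separated. The implications
(1)$\Rightarrow$(4) and (5)$\Rightarrow$(6) are trivial. Proposition
\ref{prop.converse}(b), with $W=X$, gives (4)$\Rightarrow$(2).

(3)$\Rightarrow$(5). Let $j:U\to X$ be the inclusion and $J$ an injective
$\cO_X(U)$-module. Since $j_*$ has an exact left adjoint,
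$\cJ=j_*\widetilde J$ is injective in $\Qcoh X$. Let
$s\in\Gamma(U\cap V,\widetilde J)=\cJ(V)$. Deligne's formula on $V$ gives
an ideal $\cI$ with $\cI|_V=\cO_V$ and a map $\cI\to\cJ$ sending $1$ to
$s$. This map extends to $\cO_X$. So $s$ is the restriction of an element
of $\cJ(X)=J$, and Lemma \ref{lem.secant} applies.

(6)$\Rightarrow$(2). We may assume that each $U_\alpha=\Spec R_\alpha$ is
non-empty. Let $j_\alpha$ be its inclusion in $X$. Given a sheaf $\cM$,
embed $\cM(U_\alpha)$ in an injective $R_\alpha$-module $J_\alpha$. Then
$\cM$ embeds in the finite sum
$\bigoplus_\alpha j_{\alpha*}\widetilde J_\alpha$. It suffices to show that
each summand is a quotient of a sum of copies of $\cK$.

Let $P_\alpha$ be the $F$-vector space $\Hom_{R_\alpha}(F,J_\alpha)$.
Evaluation at $1$ maps $P_\alpha$ onto $J_\alpha$, because $J_\alpha$ is
injective. The sheaf $j_{\alpha*}\widetilde P_\alpha$ is constant with
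value $P_\alpha$, so is a sum of copies of $\cK$. On sections over
$U_\beta$, the map
$j_{\alpha*}\widetilde P_\alpha\to j_{\alpha*}\widetilde J_\alpha$ is the
composite
\begin{equation}
\label{eq.composite}
P_\alpha\longrightarrow J_\alpha\longrightarrow
\Gamma(U_\alpha\cap U_\beta,\widetilde J_\alpha).
\end{equation}
This is surjective for every $\beta$ by Lemma \ref{lem.secant}, so the map
of sheaves is an epimorphism.
\end{proof}

Case (3) of the next result contains Smith's theorem. It is essentially due
to Kanda \cite{K}, and is included for comparison.

\begin{corollary}
\label{cor.classes}
Let $X$ be a scheme that is
\begin{enumerate}
\item quasi-compact and semi-separated, or
\item quasi-compact and quasi-separated of dimension at most one, or
\item locally noetherian.
\end{enumerate}
Then $X$ is integral if and only if $\Qcoh X$ is integral.
\end{corollary}

\begin{proof}
In cases (1) and (2) it suffices to verify condition (6) of Theorem
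\ref{thm.main} when $X$ is integral.

(1) Let $J_\alpha$ be any injective $R_\alpha$-module. Taking sections over
the affine scheme $U_\alpha\cap U_\beta$ is exact, so the composite
\eqref{eq.composite} is surjective. Hence so is its second map, and Lemma
\ref{lem.secant} applies.

(2) Let $W=U\cap V$ with $U$ and $V$ affine, and let $p\in U$. The scheme
$\Spec\cO_{U,p}$ has at most two points, so the preimage of $W$ in it is
affine. By \cite[Tag 01Z6]{St}, $W\cap D(g)$ is affine for some
neighbourhood $D(g)$ of $p$. Thus $W\to U$ is an affine morphism, $W$ is
affine, and (1) applies.

(3) We use two facts from \cite[II.7.17, II.7.18]{H}. Every sheaf $\cM$
embeds in a quasi-coherent $\cJ$ that is injective among all
$\cO_X$-modules, and hence flasque. Every such $\cJ$ is a direct sum of
sheaves $\cJ(p)$, where $\cJ(p)$ is the direct image of the injective
envelope of the residue field of $\cO_{X,p}$.

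A section of $\cM$ over an affine $U$ extends to a map $\cO_X\to\cJ$.
Taking $\cI$ to be the preimage of $\cM$ proves Deligne's formula. So
$\Qcoh X$ is integral if $X$ is. Conversely, a big injective is an
indecomposable summand of some $\cJ$, so is isomorphic to some $\cJ(p)$.
Every non-zero subsheaf of $\cJ(p)$ has non-zero stalk at $p$. Now apply
Proposition \ref{prop.converse}(b) to an affine neighbourhood of $p$.
\end{proof}

\section{Examples of integral schemes that are not integral spaces}

Both examples are built from one ring. Let $k$ be any field, and let
$$
L_0=k(t_1^2,t_2^2,\dots)\subset L=k(t_1,t_2,\dots).
$$
The products $t_S=\prod_{m\in S}t_m$, for $S$ a finite set of positive
integers, form a basis of $L$ over $L_0$. Let $\mathfrak a_S$ be the ideal
$\prod_{m\in S}(x^m,y^m)$ of $L_0[x,y]$, and put
$$
R=\bigoplus_S\mathfrak a_S\,t_S\subset L[x,y].
$$
This is a subring, because $t_St_T\in L_0\,t_{S\triangle T}$ and
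$\mathfrak a_S\mathfrak a_T\subset\mathfrak a_{S\triangle T}$.

The extension $R\subset L[x,y]$ is integral, and becomes an equality after
inverting $x$ or $y$. So $\Spec L[x,y]\to\Spec R$ is a closed surjection
and an isomorphism over $D(x)\cup D(y)$. Only the origin lies over the
complement, so this map is a homeomorphism.

We use the notation of Section \ref{sect.prelim} for the sequence $x,y$ in
$R$. Put
$$
h_m=y^mt_m\,e_1-x^mt_m\,e_2\in H_m .
$$
The element $y^a\tau_{m,n}(h_m)$ is represented by $c\,(y^ne_1-x^ne_2)$,
where $c=x^{m-n}y^{m-n+a}t_m$. It vanishes in $C_n$ if and only if
$c\in R$, that is, if and only if $x^{m-n}y^{m-n+a}\in(x^m,y^m)$. Therefore
\begin{equation}
\label{eq.nonzero}
y^a\tau_{m,n}(h_m)\ne0\qquad\text{whenever } 0\le a<n\le m.
\end{equation}

\begin{example}
\label{eg.plane}
Let $X$ be obtained by gluing $U=\Spec R$ and $V=\Spec L[x,y]$ along
$D(x)\cup D(y)$. This scheme is integral, and it consists of the affine
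plane $V$ and one more point. It is homeomorphic to the plane with doubled
origin, so it is quasi-compact and quasi-separated of dimension two.

By \eqref{eq.nonzero} with $a=0$, $U\cap V$ is not weakly secant in $U$.
By Theorem \ref{thm.main}, $\Qcoh X$ is not integral. Corollary
\ref{cor.classes}(2) shows that no quasi-compact quasi-separated example
has smaller dimension.
\end{example}

For the second example we need the full strength of \eqref{eq.nonzero}.

\begin{lemma}
\label{lem.nolift}
Let $B$ be a faithfully flat $R$-algebra, and let $0\le a<n$. Let $I$ be an
ideal of $B$ such that $y^a\in I_x$ and $y^a\in I_y$. Then the inclusion
$I\to B$ does not factor through $\rho_n:C_n\otimes_RB\to B$.
\end{lemma}

\begin{proof}
We keep the names $\rho$ and $\tau$ after tensoring with $B$. Suppose that
$\varphi:I\to C_n\otimes B$ lifts the inclusion. Choose $m\ge n$ with
$y^a(x^m,y^m)B\subset I$, and put
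$$
\theta=\varphi\circ(y^a\rho_m)-y^a\tau_{m,n}:\;
C_m\otimes B\longrightarrow C_n\otimes B .
$$
Then $\rho_n\theta=0$, so $x^n$ and $y^n$ kill the image of $\theta$. Hence
$\theta\tau_{m+n,m}=0$, which says that
$$
y^a\tau_{m+n,n}=\varphi\circ(y^a\rho_{m+n}).
$$
The right-hand side kills $h_{m+n}\otimes1$. Since $C_n\to C_n\otimes B$ is
injective, this contradicts \eqref{eq.nonzero}.
\end{proof}

\begin{example}
\label{eg.sep}
Quasi-compactness cannot be dropped from Corollary \ref{cor.classes}(1),
even for open subschemes of affine schemes. Take indeterminates
$z_1,z_2,\dots$ and put
$$
B=R[\,z_n,\ z_mz_n/x\;:\;m\ne n\,]\subset R_x[z_1,z_2,\dots].
$$
In $\Spec B$, let $X_0=D(x)\cup D(y)$ and $X=X_0\cup\bigcup_nD(z_n)$. The
scheme $X$ is integral and separated. We show that $\Qcoh X$ is not
integral.

The ring $B_{z_n}$ is the polynomial ring over $R[z_n^{\pm1}]$ in the
variables $z_m/x$ for $m\ne n$, so it is faithfully flat over $R$. For
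$m\ne n$ we have $D(z_m)\cap D(z_n)\subset D(x)$. As $\rho_n$ is an
isomorphism over $X_0$, we can glue $\cO_{X_0}$ to the modules
$C_n\otimes_RB_{z_n}$ on the opens $D(z_n)$. This gives a sheaf $\cM$ and a
map $\rho:\cM\to\cO_X$ that is the identity over $X_0$.

Suppose that $\cM$ is a quotient of a torsion-free sheaf. By Lemma
\ref{lem.deligne} there are an ideal $\cI$, equal to $\cO_X$ on $D(y)$, and
a map $\varphi:\cI\to\cM$ with $\varphi(1)=1$ on $D(y)$. The map
$\rho\varphi$ agrees with the inclusion on $D(y)$, and hence everywhere,
since $\cO_X$ is torsion-free. On the affine open $D(x)$, the ideal $\cI$
contains some power $y^a$. Restricting to $D(z_n)$ with $n>a$ contradicts
Lemma \ref{lem.nolift}. Thus $\cK$ is not a subgenerator.

Now suppose that $\Qcoh X$ has a big injective $\cE$. The global function
$y$ does not kill $\cO_X$, so it does not kill $\cE$. It therefore acts
invertibly on $\cE$. A subsheaf of $\cE$ that vanishes on $D(y)$ has its
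local sections killed by powers of $y$, so is zero. Proposition
\ref{prop.converse}(b) gives $\cE\cong\cK$, a contradiction.
\end{example}

\section{Integral projective spaces}

Let $k$ be a field. Throughout this section $A$ is a right noetherian
$\mathbb N$-graded $k$-algebra with $\dim_kA_n<\infty$ for all $n$ and
$\dim_kA=\infty$. Its projective space is $\Tails A=\GrMod A/\Fdim A$, where
$\Fdim A$ consists of the sums of finite dimensional modules. Maps of
graded modules have degree zero.

We use the following standard facts about the quotient functor $\pi$
\cite{AZ,G}. It is exact and preserves direct sums, and the subobjects of
$\pi N$ come from submodules of $N$. If $N$ has no non-zero finite
dimensional submodule, then
$\Hom(\pi A,\pi N)=\varinjlim\Hom(A_{\ge n},N)$. The injectives of
$\Tails A$ are the objects $\pi E$, where $E$ is injective in $\GrMod A$
and has no non-zero finite dimensional submodule. For such an $E$ we have
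$\Hom(\pi M,\pi E)=\Hom(M,E)$.

We first make a harmless reduction. Consider the graded two-sided ideal
$$
T(A)=\{a\in A\;:\;A_{\ge n}a=0\text{ for some }n\}.
$$
It is finitely generated as a right ideal, so $A_{\ge n}T(A)=0$ for a
single $n$. If $M$ is a finitely generated graded module, then
$M_{\ge d}\subset MA_{\ge n}$ for $d\gg0$, so $M_{\ge d}T(A)=0$. It follows
that $\Tails A\simeq\Tails(A/T(A))$. Moreover $T(A/T(A))=0$, because
$A_{\ge n}A_{\ge m}\supset A_{\ge d}$ for $d\gg0$. So we lose nothing by
assuming that $T(A)=0$. This is automatic when $A$ is prime.

\begin{theorem}
\label{thm.tails}
Suppose that $T(A)=0$, and let $Q$ be the injective envelope of $A$ in
$\GrMod A$. Then $\Tails A$ is integral if and only if $Q(1)\cong Q$ and
$\End Q$ is simple artinian. In that case $\End Q$ is a matrix ring over
the function field.
\end{theorem}

\begin{proof}
The sum of the finite dimensional graded right ideals of $A$ is a finite
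dimensional two-sided ideal, so it lies in $T(A)=0$. Hence neither $A$ nor
$Q$ has a non-zero finite dimensional submodule.

The module $Q$ is a finite direct sum of indecomposable injectives, and
these have local endomorphism rings. By the Krull--Schmidt theorem, the
stated condition on $Q$ is equivalent to the following one: $Q\cong E^r$,
where $\End E$ is a division ring and $E(1)\cong E$.

Suppose this holds. Every $A(n)$ embeds in $E^r$, so $E$ subgenerates
$\GrMod A$. Then $\pi E$ is an injective subgenerator of $\Tails A$, with
endomorphism ring $\End E$. It is a big injective, and
$\End Q\cong M_r(\End\pi E)$.

Conversely, let $\pi E$ be a big injective, with $E$ injective and without
non-zero finite dimensional submodules. The shift is an auto-equivalence,
so $\pi E(1)$ is also a big injective. Corollary \ref{cor.unique} gives
$E(1)\cong E$.

We claim that $E$ is faithful. We have $\pi A\cong\pi N$ for some
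subquotient $N$ of a sum of copies of $E$, and we may assume that $N$ has
no non-zero finite dimensional submodule. The isomorphism is represented by
a map $A_{\ge n}\to N$. Its kernel lies in $\Fdim A$, so is zero. Thus
$Ea=0$ implies $A_{\ge n}a=0$, and hence $a=0$.

Let $E'$ be an indecomposable summand of $Q$. As $E$ is faithful,
$e(E'\cap A)\ne0$ for some homogeneous $e\in E$, say of degree $d$. Left
multiplication by $e$ is a non-zero map $E'\cap A\to E(d)\cong E$, and it
extends to $E'$. By Lemma \ref{lem.common}, the indecomposable injectives
$\pi E'$ and $\pi E$ have a common non-zero subobject. They are therefore
isomorphic, and so are $E'$ and $E$. Hence $Q\cong E^r$.
\end{proof}

For prime rings the condition can be read off from the multiplication in
$A$.

\begin{corollary}
\label{cor.prime}
Suppose that $A$ is prime. Then $\Tails A$ is integral if and only if, for
all non-zero homogeneous $a,b\in A$, we have $aA_nb\ne0$ for $n\gg0$. In
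that case $(\Fract_{gr}A)_0$ is a matrix ring over the function field.
\end{corollary}

\begin{proof}
By the graded Goldie theorem of Goodearl and Stafford \cite{GS}, the
homogeneous regular elements of $A$ form a right Ore set, and the ring of
fractions $\Fract_{gr}A$ is graded simple and graded artinian. It is thus
the injective envelope $Q$ of $A$, and $\Hom(Q,Q(n))=Q_n$. By Theorem
\ref{thm.tails}, $\Tails A$ is integral if and only if $Q_0$ is simple
artinian and $Q_1$ contains a unit.

Suppose this holds, and let $u\in Q_1$ be a unit. Writing $u$ as a fraction
gives regular elements of $A$ in two consecutive degrees, and hence in all
large degrees. Fix a non-zero homogeneous $a$, and consider the graded left
ideals $M_n=QaA_n$ of $Q$. Their lengths as graded modules are bounded. If
$c\in A_d$ is regular, then $M_nc\subset M_{n+d}$, and $M_nc$ has the same
length as $M_n$. It follows that $M_n$ has its maximal length for all large
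$n$. For these $n$ we get $M_nc=M_{n+d}$ for every $d$ and every regular
$c\in A_d$.

Fix such an $n$. Every $q\in Q_0$ has the form $pc^{-1}$ with $p,c\in A_d$
for some $d$. Since $M_np\subset M_{n+d}=M_nc$, we have $M_nq\subset M_n$.
So $M_n\cap Q_0$ is a two-sided ideal of $Q_0$. It is non-zero, because
$M_n\ne0$ and $u$ is a unit of degree one. Hence $1\in M_n$, and
$aA_nb\ne0$ for every $b\ne0$.

Conversely, assume the condition on $A$. Let $E$ and $E'$ be minimal graded
right ideals of $Q$, and choose non-zero homogeneous elements
$b\in E\cap A$ and $a\in E'\cap A$. For each large $n$ there is a
$p\in A_n$ with $apb\ne0$. Left multiplication by $ap$ is then an
isomorphism $E\to E'(n+\deg a)$. Taking $E'=E$ and two consecutive values
of $n$ shows that $E(1)\cong E$ for every such $E$. Hence $E\cong E'$ as
well. So $Q\cong E^r$ as a graded right $Q$-module. Therefore $Q(1)\cong Q$
and $Q_0\cong M_r(\End E)$ is simple artinian.
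\end{proof}

The hypothesis in \cite[Theorem 4.5]{Sm} is that $A$ is prime noetherian
and every $A(n)$ embeds in $Q$. By counting indecomposable summands, the
latter is equivalent to $Q(1)\cong Q$. This suffices when $A$ is a domain,
since $Q_0$ is then a division ring. For prime rings in general, the
simplicity of $Q_0$ must be added.

\begin{example}
\label{eg.graded}
Let $A=k\langle x,y\rangle/(x^2,y^2)$ with $\deg x=\deg y=1$. The
alternating words form a basis. Every non-zero graded ideal contains such a
word, and any two words can be joined to form a longer one, so $A$ is
prime. The element $x+y$ is regular, so $Q(1)\cong Q$. Its square is
central and $A$ is a finite module over $k[(x+y)^2]$, so $A$ is noetherian.

Thus $A$ satisfies the hypotheses of \cite[Theorem 4.5]{Sm}. However,
$xA_nx=0$ for every even $n$. By Corollary \ref{cor.prime}, $\Tails A$ is
not integral.
\end{example}

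\begin{thebibliography}{SGA2}

\bibitem[AZ]{AZ}
M. Artin and J. J. Zhang, Noncommutative projective schemes,
\emph{Adv. Math.} 109 (1994), 228--287.

\bibitem[B]{B}
M. Brandenburg, Rosenberg's reconstruction theorem (after Gabber),
arXiv:1310.5978.

\bibitem[G]{G}
P. Gabriel, Des cat\'egories ab\'eliennes,
\emph{Bull. Soc. Math. France} 90 (1962), 323--448.

\bibitem[GS]{GS}
K. R. Goodearl and J. T. Stafford, The graded version of Goldie's theorem,
\emph{Contemp. Math.} 259 (2000), 237--240.

\bibitem[H]{H}
R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. 20,
Springer, 1966.

\bibitem[K]{K}
R. Kanda, Integrality of noetherian Grothendieck categories,
arXiv:1711.06946.

\bibitem[P]{P}
C. J. Pappacena, The injective spectrum of a noncommutative space,
arXiv:math/0108175.

\bibitem[Sch]{Sch}
P. Schenzel, A note on Deligne's formula, arXiv:2406.18185.

\bibitem[SGA2]{SGA2}
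A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux}, arXiv:math/0511279.

\bibitem[SS]{SS}
A. Sl\'avik and J. \v{S}\v{t}ov\'\i\v{c}ek, On flat generators and Matlis
duality for quasicoherent sheaves, arXiv:1902.05740.

\bibitem[Sm]{Sm}
S. P. Smith, Integral non-commutative spaces, arXiv:math/0104046.
(Statements are quoted from this version.)

\bibitem[St]{St}
The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}

\end{document}
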